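\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title[Effective birationality for threefolds]{A short proof of effective birationality for threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem*{Prbm}{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
J. A. Chen and M. Chen proved that the $m$-canonical map of a complex projective 3-fold of general type is birational for all $m\geq 77$. We give a short proof which can be checked by hand. Their classification of baskets is replaced by a parallelogram identity for the terms of Reid's plurigenus formula. The same identity also yields their bounds $\Vol\geq 1/2660$, $P_{12}\geq 1$ and $P_{24}\geq 2$.
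\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a nonsingular complex projective variety of general type, with plurigenera $P_m$ and pluricanonical maps $\varphi_m$. For a curve $\varphi_m$ is birational once $m\geq 3$, and for a surface once $m\geq 5$ \cite{Bom}. Hacon--M$^{\text{c}}$Kernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts} showed that such a bound exists in each dimension, without producing a usable value.

\begin{Prbm}
Find an explicit bound in dimension three.
\end{Prbm}

The main theorem of J. A. Chen and M. Chen \cite[Theorem 1.1]{CC} solves this problem. Our purpose is to give it a short proof.

\begin{thm}[=Theorem \ref{birat}]\label{main}
For every nonsingular projective 3-fold of general type and every $m\geq 77$, the map $\varphi_m$ is birational onto its image.
\end{thm}

The method also recovers the other universal bounds of \cite{CC}.

\begin{thm}[=Theorems \ref{vol}, \ref{p12}, \ref{p24}]\label{second}
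Every nonsingular projective 3-fold of general type has $\Vol\geq\frac1{2660}$, $P_{12}\geq 1$ and $P_{24}\geq 2$.
\end{thm}

Better constants are now known. The number $77$ was lowered to $73$ in \cite{CC1,CC2}, to $61$ in \cite{CC3} and to $57$ in \cite{Ch18}. Bie, Du and Yu \cite{BDY} have recently obtained the sharp bound $\Vol\geq\frac1{420}$. These works all build on the classification of baskets begun in \cite{CC}. That classification requires a theory of packings, a list of minimal baskets for $\chi(\OO)=1$, and a list of 63 baskets with their packings for $\chi(\OO)>1$. Its role in Theorem \ref{main} is to show that $P_m\geq2$ for some $m\leq18$.

We prove this fact directly. Put $g_n=\chi((n+1)K)-\chi(nK)+2\chi(\OO)$ on a minimal model. For a point $(b,r)$ of Reid's basket, let $\|y\|$ be the distance from $y$ to $r\bZ$. Then
$$2g_k+2g_l-g_{k+l}-g_{|k-l|}=\sum_{(b,r)}\min\{\|kb\|,\|lb\|\}.$$
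We have not found this identity in the literature. It expresses certain short signed sums of plurigenera as sums of non-negative integers over the basket. If $P_m\leq1$ for all $m\leq18$, several of these sums must be $0$ or $1$, and a contradiction follows quickly. The argument treats all positive values of $\chi(\OO)$ together, enumerates no baskets and uses no volume estimate. We then pass from $P_{m_0}\geq2$ to birationality for $m\geq4m_0+5$ by one argument, which works for an arbitrary pencil in $|m_0K|$.

Several ideas are borrowed. Section 2 follows the method of Koll\'ar \cite{Ko} and M. Chen \cite{Ch04}, and Step 2 of Theorem \ref{pencil} is the iteration in \cite[\S2]{CC}. The bound $4m_0+5$ is in \cite[\S8]{CC}, except for pencils of surfaces with $p_g=0$; see also \cite[\S6]{CC3}. Our contribution there is only to remove the division into types. The pieces in \ref{pieces} form the basket $B^{(13)}$ of \cite{CC}. The first few cases of Proposition \ref{VW} are reformulations of relations in \cite[\S5]{CC}, and \eqref{key} is a variant of the key inequality found there. Lemma \ref{easy}(ii) goes back to \cite{Fl} and \cite[\S6]{CC}, and Lemma \ref{easy}(iii) is also used in \cite{BDY}.

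Section 2 contains the geometry and Section 3 the identities. Theorem \ref{main} is proved in Section 4. Section 5 proves Theorem \ref{second} and is not needed for Theorem \ref{main}. We do not treat the two applications in \cite{CC}, to weighted hypersurfaces and to the sharp volume bound for $\chi(\OO)\leq1$.

We write $\sim$ and $\equiv$ for linear and numerical equivalence. For $\bQ$-divisors, $D\succeq D'$ means that $D-D'$ becomes effective after adding a principal divisor.

\section{\bf Technical preparations}

\begin{setup}{\bf Standard results.}
Apart from Reid's formula, recalled in \ref{reid}, we quote the following.
\begin{itemize}
\item[(a)] A 3-fold of general type has a minimal model $X$, which is projective, $\bQ$-factorial and terminal, with $K_X$ nef and big \cite{KM}. The numbers $P_m$ and the maps $\varphi_m$ may be studied on $X$, and the volume is $K^3:=K_X^3$.
\item[(b)] If $Q$ is a nef and big $\bQ$-divisor on a nonsingular projective variety and its fractional part has simple normal crossing support, then $H^i(K+\up Q)=0$ for $i>0$ \cite{Ka,Vi}. On a surface the condition on the support is unnecessary \cite{Sa}.
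\item[(c)] On a minimal surface of general type, $h^0(2K)=K^2+\chi(\OO)\geq2$, and $|kK|$ is base point free for $k\geq4$ \cite{Bom}.
\end{itemize}
From now on $X$ is a minimal 3-fold of general type and $\chi:=\chi(\OO_X)$.
\end{setup}

\begin{setup}\label{BP}{\bf Birationality principle} (cf.\ \cite[\S2]{CC}).
Let $M$ be a general member of a base point free pencil on a nonsingular projective variety. It is smooth, but may be disconnected. If $D\succeq M$, the map given by the pencil factors through the map given by $|D|$. Hence $|D|$ is birational provided that it separates the components of $M$ and is birational on each of them.
\end{setup}

\begin{lem}\label{surface}
Let $S$ be a nonsingular projective surface of general type, $\sigma:S\to S_0$ the contraction to its minimal model, and $A:=\sigma^*K_{S_0}$. Let $Q$ be a nef and big $\bQ$-divisor and set $D_k:=K_S+kA+\up Q$. Then $h^0(D_1)\geq2$, and $|D_3|$ is birational.
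\end{lem}

\begin{proof}
Vanishing and Riemann--Roch give $h^0(D_1)-h^0(D_0)=A^2+A\cdot\up Q\geq2$.

Choose a pencil in $|2A|$. We may blow up $S$ and pull back $Q$, since sections of the new $D_3$ push forward to sections of the old one. So assume that the moving part of the pencil is free, with general member $G=\sum C_i$. We have $D_3\succeq D_1+G\succeq G$, so \ref{BP} applies. As $H^1(D_1)=0$, the map
$$H^0(S,D_1+G)\longrightarrow\bigoplus_iH^0\big(C_i,K_{C_i}+(A+\up Q)|_{C_i}\big)$$
is surjective. The curves $C_i$ move, so $(A+\up Q)\cdot C_i\geq A\cdot C_i+1\geq2$. Thus $|D_3|$ separates the $C_i$, and it embeds those with $A\cdot C_i\geq2$.

Suppose that $C=C_i$ has $A\cdot C=1$. Then $\sigma(C)^2$ is non-negative and odd, so $\sigma(C)\equiv K_{S_0}$ by the Hodge index theorem. Hence $A\equiv C+N$ for an effective divisor $N$. The $\bQ$-divisor $Q':=Q+3A-C-N\equiv Q+2A$ is nef and big, and $D_3-N=K_S+C+\up{Q'}$. By vanishing, $|D_3-N|$ restricts onto $|K_C+\up{Q'}|_C|$. This is very ample because $Q'\cdot C>2$.
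\end{proof}

\begin{thm}\label{pencil}
Assume $P_{m_0}\geq2$. Then
\begin{itemize}
\item[(i)] $P_m\geq2$ for all $m\geq2m_0+3$;
\item[(ii)] $\varphi_m$ is birational for all $m\geq4m_0+5$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} Choose a pencil in $|m_0K_X|$ and a resolution $\pi:Y\to X$, with simple normal crossing exceptional divisor, on which the moving part of the pencil is free. Write $K_Y=H+E$, where $H=\pi^*K_X$ and $E\geq0$ is exceptional. Let $M$ be a general member of the moving part and $S$ any component of $M$. Since $S$ moves, $L:=H|_S$ is nef and big. As $K_S\sim K_Y|_S\geq L$, the surface $S$ is of general type. Define $A$ as in Lemma \ref{surface}.

Let $n\geq1$ and $m=n+m_0+1$. Then $mK_Y\sim K_Y+M+\up{nH}+R$, where $R$ is effective and independent of $M$. By vanishing, the map
\begin{equation}\label{lift}
H^0(Y,K_Y+M+\up{nH})\longrightarrow\bigoplus_{S\subset M}H^0(S,K_S+\up{nL})
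\end{equation}
is surjective.

{\bf Step 2.} Suppose $\up{nL}\succeq kA$ with $k\geq3$. Then $K_S+\up{nL}\succeq(k+1)A$. Take a general member $C$ of the free system $|(k+1)A|$. By \eqref{lift}, some $D\in|mK_Y|$ not containing $S$ satisfies $D|_S\geq C$. Now $D\geq mE$, and no component of $C$ lies in $E$. So $(D-mE)|_S\geq C$, which gives $(n+m_0+1)L\succeq(k+1)A$.

Since $L$ is big, $\up{n_0L}\succeq3A$ for some $n_0$. By induction,
$$\big(n_0+j(m_0+1)\big)L\succeq(3+j)A\qquad(j\geq1).$$
Therefore $tL-A$ is numerically equivalent to an effective $\bQ$-divisor for every rational $t>m_0+1$.

{\bf Step 3.} Let $k\geq1$ and $n>k(m_0+1)$. Choose a rational $t$ with $m_0+1<t<n/k$, and write $tL\equiv A+N$ with $N\geq0$. Then $Q:=nL-kA-kN\equiv(n-kt)L$ is nef and big, and
\begin{equation}\label{dom}
K_S+\up{nL}\geq K_S+kA+\up Q.
\end{equation}
For $k=1$, Lemma \ref{surface} and \eqref{lift} give (i). For $k=3$, that is for $m\geq4m_0+5$, they show that $|mK_Y|$ separates the components of $M$ and is birational on each. Moreover $P_{m-m_0}>0$ by (i), so $mK_Y\succeq M$. Now (ii) follows from \ref{BP}.
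\end{proof}

\section{\bf Baskets of singularities}

\begin{setup}\label{reid}{\bf Reid's formula.}
The basket $B$ of $X$ is a finite collection, with repetitions, of pairs $(b,r)$ of coprime integers with $0<b\leq r/2$. We call $(b,r)$ a {\it point} and $b/r$ its {\it slope}. Given $r$, let $\|y\|$ be the distance from $y$ to $r\bZ$, and put $F(y):=\|y\|(r-\|y\|)/2r$. Reid's formula \cite[\S10]{YPG} states that, for $m\geq2$,
$$P_m=\frac{m(m-1)(2m-1)}{12}K^3-(2m-1)\chi+\sum_B\sum_{j=1}^{m-1}F(jb).$$
So the numbers $g_n:=\frac{n^2}2K^3+\sum_BF(nb)$ satisfy
\begin{equation}\label{g}
g_0=0,\qquad g_1=P_2+3\chi,\qquad g_n=P_{n+1}-P_n+2\chi\quad(n\geq2).
\end{equation}
\end{setup}

\begin{lem}[Parallelogram identity]\label{par}
For all real $x,y$,
$$2F(x)+2F(y)-F(x+y)-F(x-y)=\min\{\|x\|,\|y\|\}.$$
Hence $2g_k+2g_l-g_{k+l}-g_{|k-l|}=\sum_B\min\{\|kb\|,\|lb\|\}$.
\end{lem}

\begin{proof}
As $F$ is even and $r$-periodic, we may assume $0\leq y\leq x\leq r/2$. All four arguments then lie in $[0,r]$, where $F(t)=t/2-t^2/2r$. The quadratic terms cancel and the linear terms add up to $y$. In the second formula the terms in $K^3$ cancel as well.
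\end{proof}

For $n\geq2$ we attach two non-negative integers to a point $(b,r)$:
\begin{align*}
v_n&:=\max\{\|nb\|-b,\,0\},\\
w_n&:=\text{the distance from $b$ to the interval with endpoints $\|nb\|$, $\|(n+1)b\|$}.
\end{align*}
We also put $u:=w_3+v_3+v_6-v_2$ and $z:=w_4-w_3+v_5$. The capital letters $V_n,W_n,U,Z$ denote the sums of these functions over $B$.

\begin{prop}\label{VW}
For $n\geq2$, with $P_{n-1}$ read as $-\chi$ when $n=2$,
\begin{align*}
V_n&=P_{n+2}+P_{n+1}-P_n-P_{n-1}-2P_2+P_{2n}-P_{2n+1},\\
W_n&=\chi+P_{n+3}-P_{n-1}-P_3+P_{2n+1}-P_{2n+2}.
\end{align*}
\end{prop}

\begin{proof}
Write $[k,l]=\min\{\|kb\|,\|lb\|\}$. Then $v_n=[n,n]-[1,n]$ and $w_n=[1,1]-[1,n]-[1,n+1]+[n,n+1]$. Lemma \ref{par} gives
\begin{align*}
V_n&=g_{n-1}+2g_n+g_{n+1}-2g_1-g_{2n},\\
W_n&=g_{n-1}+g_n+g_{n+1}+g_{n+2}-g_1-g_2-g_{2n+1}.
\end{align*}
Now substitute \eqref{g}.
\end{proof}

For reference, when $P_2=P_3=P_4=0$ these formulae read as follows.
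{\small
\begin{equation}\label{list}
\begin{aligned}
V_2&=\chi-P_5, & W_2&=2\chi+2P_5-P_6,\\
V_3&=P_5+P_6-P_7, & W_3&=\chi+P_6+P_7-P_8,\\
V_4&=P_5+P_6+P_8-P_9, & W_4&=\chi+P_7+P_9-P_{10},\\
V_5&=P_6+P_7-P_5+P_{10}-P_{11}, & W_5&=\chi+P_8+P_{11}-P_{12},\\
V_6&=P_7+P_8-P_5-P_6+P_{12}-P_{13}, & W_6&=\chi+P_9-P_5+P_{13}-P_{14},\\
V_7&=P_8+P_9-P_6-P_7+P_{14}-P_{15}, & W_7&=\chi+P_{10}-P_6+P_{15}-P_{16},\\
V_8&=P_9+P_{10}-P_7-P_8+P_{16}-P_{17}, & W_8&=\chi+P_{11}-P_7+P_{17}-P_{18},\\
V_9&=P_{10}+P_{11}-P_8-P_9+P_{18}-P_{19},\\
U&=P_5+P_6+P_7+P_{12}-P_{13}, & Z&=P_7+P_8+P_9-P_5-P_{11}.
\end{aligned}
\end{equation}}

\begin{setup}\label{pieces}{\bf Pieces.}
The columns of Table A are the fractions $b/r$ in $[\frac15,\frac12]$ with $r\leq13$, which we identify with the pairs $(b,r)$. The entries come straight from the definitions. Blank entries are zero.

\begin{center}
{\bf Table A}
{\small
$$\setlength{\arraycolsep}{3.6pt}\renewcommand{\arraystretch}{1.15}
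\begin{array}{c|ccc|c|cccc|c|ccc|c|ccccc|c}
&\frac15&\frac29&\frac3{13}&\frac14&\frac3{11}&\frac27&\frac3{10}&\frac4{13}&\frac13&\frac4{11}&\frac38&\frac5{13}&\frac25&\frac5{12}&\frac37&\frac49&\frac5{11}&\frac6{13}&\frac12\\[2pt]\hline
v_2&1&2&3&1&2&1&1&1& & & & & & & & & & & \\
v_3&1&1&1& & & & & & & & & & & & & & & & \\
v_4& & & & & & & & & &1&1&1& & & & & & & \\
v_5& & & & &1&1&2&2& & & & & & & & & & & \\
v_6& &1&2&1&1& & & & & & & & &1& & & & & \\\hline
w_2&1&1&1& & & & & & &1&1&2&1&2&1&1&1&1& \\
w_3& & & & &1&1&1&1& & & & & &1&1&1&1&1& \\
w_4& &1&1& & & & & & & & & & &1&1&2&2&2& \\
w_5& & & & &1& & & & &2&1&1& & & &1&2&2& \\
w_6& &1&2& & & &1&2& & & &1& & & &1&2&3& \\\hline
u  & & & & & & & & & & & & & &2&1&1&1&1& \\
z  & &1&1& & & &1&1& & & & & & & &1&1&1&
\end{array}$$}
\end{center}

Adjacent columns have determinant $\pm1$. So a point of slope at least $\frac15$ is either a column, or a combination with positive integer coefficients of the two columns enclosing it. We call these summands, counted with multiplicity, its {\it pieces}.

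The function $\min\{\|kb\|,\|lb\|\}$ of $(b,r)$ is homogeneous and piecewise linear. By Lemma \ref{par}, it can break only at slopes with denominator at most $k+l$. Hence every function in Table A is linear between adjacent columns. Therefore, {\it if all slopes are at least $\frac15$, each of these functions has the same sum over the pieces as over $B$.}

For $v_7$ and $v_9$ we need only their supports. By definition, $v_n>0$ if and only if $\frac k{n-1}<\frac br<\frac{k+1}{n+1}$ for some integer $k$. In $[\frac14,\frac12]$ this describes $(\frac13,\frac38)$ for $n=7$, and $(\frac14,\frac3{10})\cup(\frac38,\frac25)$ for $n=9$. Thus:
\begin{itemize}
\item[(a)] a point of slope at least $\frac14$ with $v_7>0$ has a piece $\frac4{11}$;
\item[(b)] a point with a piece $\frac3{11}$, $\frac27$ or $\frac5{13}$ has $v_9>0$.
\end{itemize}
We name three open intervals: $I_1=(\frac14,\frac13)$, $I_2=(\frac13,\frac25)$ and $I_3=(\frac25,\frac12)$.
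\end{setup}

\begin{lem}\label{ineq}
Assume $P_2=0$ and $V_3\leq1$. Then all slopes are at least $\frac15$, and
\begin{equation}\label{key}
\chi+2P_3+2P_4+P_{11}+P_{13}\leq P_6+P_7+P_8+P_{10}+P_{12}.
\end{equation}
If also $P_3=P_4=0$, then
\begin{align}
P_5+2P_6+P_{15}&\leq P_8+P_9+P_{14},\label{i14}\\
2P_5+3P_6+P_{15}+P_{17}&\leq2P_9+P_{10}+P_{14}+P_{16}.\label{i16}
\end{align}
\end{lem}

\begin{proof}
A point of slope less than $\frac14$ has $v_3=\min\{2b,r-4b\}$, and all other points have $v_3=0$. So there are exactly $V_3$ points of slope less than $\frac14$, and such a point has $r=4b+1\leq5b$. For it, $(v_7,v_8)$ is $(1,1)$ if $b=1$ and $(2,0)$ if $b\geq2$. Hence $V_7\geq V_3$ and $V_7+V_8\geq2V_3$, which are \eqref{i14} and \eqref{i16}. Table A shows that $V_2\leq V_3+V_5+V_6$, which is \eqref{key}.
\end{proof}

\section{\bf Birationality}

We use without comment that $P_{m+n}\geq P_m$ whenever $P_n>0$. If $P_n>0$, then $s_n$ denotes a nonzero section of $nK_X$. We write $s\doteq s'$ when two sections are proportional. Any two nonzero sections of degree $m$ are proportional if $P_m\leq1$.

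\begin{lem}\label{easy}
\begin{itemize}
\item[(i)] If $\chi\leq0$, then $P_3>P_2>0$.
\item[(ii)] If $\chi=1$, then $P_{m+2}\geq P_m$ for all $m\geq2$.
\item[(iii)] If $s_m^k\doteq s_n^l$ with $km=ln>0$, then $P_d>0$ for every positive multiple $d$ of $\gcd(m,n)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) follows from \eqref{g}, because $g_1,g_2>0$.

(ii) $F(y)$ is an increasing concave function of $\|y\|$ which vanishes at $0$. So $F(b)\leq F(mb)+F((m+1)b)$. Since $K^3>0$, we get $0<g_m+g_{m+1}-g_1=P_{m+2}-P_m-P_2+\chi$.

(iii) Write $d=im+jn$ with $i,j\in\bZ$. The rational section $s_m^is_n^j$ of $dK_X$ has divisor $\frac dm\operatorname{div}(s_m)\geq0$.
\end{proof}

\begin{lem}\label{low}
Assume $P_m\leq1$ for all $m\leq14$. Then $\chi\geq1$, $P_2=P_3=P_4=0$ and $V_3\leq1$. In particular \eqref{list}, Table A and Lemma \ref{ineq} apply.
\end{lem}

\begin{proof}
Lemma \ref{easy}(i) gives $\chi\geq1$. We have
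$$0\leq V_3=P_4+P_5+P_6-P_7-P_3-3P_2.$$
If $P_2=1$, then $P_7\geq P_5$ and the right side is negative. So $P_2=0$.

Suppose $P_4=1$. Then $P_6=0$, since $s_4^3\doteq s_6^2$ would give $P_2>0$. Also $P_{11}\geq P_7$, so $0\leq V_5\leq P_{10}-1-P_5$ and $P_5=0$. Thus $V_3\leq1$, and \eqref{key} gives $\chi=1$. Now $P_6<P_4$ contradicts Lemma \ref{easy}(ii). So $P_4=0$.

If $P_5=P_6=1$, then $P_{13}\geq P_8$, so $0\leq V_6\leq P_7-1$. Hence $V_3\leq1$ in every case.

Finally suppose $P_3=1$. Then $P_{11}\geq P_8$ and $P_{13}\geq P_{10}$, so \eqref{key} gives $\chi=1$. By Lemma \ref{easy}(ii), $P_5=P_7=1$. The relations in degrees $10$ and $12$ give $s_5^3\doteq s_3s_5s_7\doteq s_3^5$, whence $P_2>0$. This is a contradiction.
\end{proof}

\begin{lem}\label{56}
Assume $P_m\leq1$ for all $m\leq14$, and $P_5=P_6=0$. Then one of the following holds:
\begin{itemize}
\item[(a)] $P_8=0$, $\chi=1$, every point has $r\in\{2,3,4,5,7\}$, and $P_{18}\geq2$;
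\item[(b)] $P_8=1$, and $P_{15}\geq2$ or $P_{18}\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
Since $V_3=-P_7$, we have $P_7=V_3=0$, and no piece lies below $\frac14$. The numbers
$$V_5=P_{10}-P_{11},\qquad V_4=P_8-P_9,\qquad U=P_{12}-P_{13}$$
are at most $1$. By Table A the pieces $\frac3{10},\frac4{13},\frac5{12}$ do not occur, and $V_5,V_4,U$ count the pieces in $I_1,I_2,I_3$ respectively. Moreover $Z=P_8+P_9-P_{11}$ satisfies $0\leq Z\leq U$.

{\bf Case 1: $Z=0$.} As $P_9\leq P_8$, we have $P_9=0$ and $P_{11}=P_8$. The only possible piece in $I_3$ is $\frac37$.

Suppose $P_8=1$. Then $V_5=0$, so only the piece in $I_2$ contributes to $W_5+W_6$. Hence $2\geq W_5+W_6\geq2\chi+P_{13}$. Thus $\chi=1$ and $P_{13}<P_{11}$, contrary to Lemma \ref{easy}(ii).

So $P_8=V_4=0$. Then $W_6=0$, which means $\chi=P_{14}=1$ and $P_{13}=0$. Since $V_2=1$, there is no piece $\frac3{11}$. Hence $W_5=0$, so $P_{12}=1$ and $U=1$. The piece $\frac37$ accounts for all of $W_3=1$, so $P_{10}=V_5=0$. The possible pieces are now $\frac14,\frac13,\frac25,\frac37,\frac12$. No two are adjacent, so they are the points themselves. Each has $v_8=w_8=0$. From $W_8=V_8=0$ and Lemma \ref{easy}(ii) we get
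$$P_{18}=P_{17}+1=P_{16}+1\geq P_{14}+1=2.$$
This is (a).

{\bf Case 2: $Z=1$.} Now $U=1$, and the piece in $I_3$ is $\frac49$, $\frac5{11}$ or $\frac6{13}$. So $P_{12}=1$, $P_{13}=0$ and $W_4=2$, that is, $\chi=2+P_{10}-P_9$. If $P_{11}=1$, then $P_8=P_9=P_{10}=1$. This gives $V_4=V_5=0$ and $W_5=3$, although the piece in $I_3$ has $w_5\leq2$. Hence $P_{11}=P_9=0$ and $P_8=1$, and
\begin{equation}\label{caseb}
V_4=1,\qquad V_5=P_{10}=\chi-2,\qquad W_5=\chi\leq3,\qquad W_6=\chi-P_{14}.
\end{equation}

{\it There is no piece $\frac4{11}$.} Otherwise $W_5\leq3$ forces the piece in $I_3$ to be $\frac49$. Then $W_5=3$ and $W_6=1$, so $P_{14}=2$. It follows from \ref{pieces}(a) that $V_7=0$, that is, $P_{15}=1+P_{14}$.

{\it There is no piece $\frac6{13}$.} Otherwise $W_6=3$, so $\chi=3$, $P_{14}=0$, $P_{15}=1$, and the piece in $I_2$ is $\frac38$. Since $W_2=6$, there are four points $(2,5)$, each with $w_7=1$. The piece $\frac6{13}$ belongs to a point $(k,2k+1)$ with $k\geq6$, which has $w_7=\min\{3,k-4\}\geq2$. So $W_7\geq6$, whereas $W_7=5-P_{16}$.

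If $P_{14}=1$, then $P_{15}=2$. If $P_{14}=0$, then $W_5=W_6$, which forces the piece in $I_2$ to be $\frac5{13}$. By \ref{pieces}(b), $V_9\geq V_5+1$, and this reads $P_{18}\geq P_{19}+2$. So (b) holds.
\end{proof}

\begin{thm}\label{18}
There is an integer $m_0\leq18$ with $P_{m_0}\geq2$.
\end{thm}

\begin{proof}
Assume $P_m\leq1$ for all $m\leq18$. Then Lemma \ref{low} applies, and by Lemma \ref{56} one of $P_5$, $P_6$ is $1$.

{\bf Case 1: $P_6=1$.} Here $P_9=0$, since $s_6^3\doteq s_9^2$ would give $P_3>0$. So \eqref{i14} gives $P_8=1$, and \eqref{i16} gives $P_{10}=1$. The relations in degrees $16$ and $18$ yield $s_8^3\doteq s_6s_8s_{10}\doteq s_6^4$. Hence $P_2>0$, a contradiction.

{\bf Case 2: $P_5=1$, $P_6=0$.} We have $P_{10}=P_{15}=1$, $P_{13}\geq P_8$ and $P_{12}\geq P_7$. From $0\leq V_6\leq P_7+P_{12}-1$ we get $P_{12}=1$, so $P_{17}=1$. Now \eqref{i16} gives $P_9=1$. Hence $P_{14}=1$ and $P_{19}\geq1$, and
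$$0\leq V_5+V_9=P_7-P_8+P_{18}-P_{19}\leq P_7-P_8.$$
If $P_8=1$, then $P_7=1$. The relations $s_7^2\doteq s_5s_9$, $s_7s_9\doteq s_8^2$ and $s_7s_8\doteq s_5^3$ then give $s_7^5\doteq s_5^7$, so $P_2>0$.

Thus $P_8=0$, $V_4=0$ and $V_5+V_9\leq1$. By Table A and \ref{pieces}(b), a piece in $I_1$ would give $V_5+V_9\geq2$. So $V_5=0$, and $Z=P_7-P_{11}=V_5=0$. By Table A, $V_4=Z=0$ implies $W_6=0$. This means $\chi=1$ and $P_{13}=0<P_5$, contrary to Lemma \ref{easy}(ii).
\end{proof}

\begin{thm}\label{birat}
The map $\varphi_m$ is birational for all $m\geq77$.
\end{thm}

\begin{proof}
Apply Theorems \ref{18} and \ref{pencil}(ii), noting that $4\cdot18+5=77$.
\end{proof}

\section{\bf The volume and two plurigenera}

\begin{lem}\label{volpencil}
If $P_{m_0}\geq2$, then $K^3\geq\dfrac6{m_0(m_0+1)(5m_0+6)}$.
\end{lem}

\begin{proof}
In the proof of Theorem \ref{pencil} take $k=4$, $n=4m_0+5$ and $m=5m_0+6$. Let $C\in|4A|$ be general. Then $\deg K_C=20A^2\geq20$ and $\up Q\cdot C\geq4$. By \eqref{lift}, \eqref{dom} and vanishing on $S$, the restriction of $|mK_Y|$ to $C$ contains, up to a fixed divisor, the free system $|K_C+\up Q|_C|$. A general member of the latter avoids $E$. As in Step 2 we get $mL\cdot C\geq24$, that is, $L\cdot A\geq6/m$. Since $m_0H\succeq S$ and $H$ is nef, Step 2 gives $m_0K^3\geq L^2\geq L\cdot A/(m_0+1)$.
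\end{proof}

\begin{setup}{\bf Two formulae for the volume.}
Assume $P_m\leq1$ for all $m\leq14$, so that Lemma \ref{low} applies. For a point $(b,r)$ put
\begin{align*}
\rho&:=F(5b)+F(12b)-F(7b),\\
\theta&:=42\rho-(13v_4+8v_5+64w_3+8w_4+8w_5+4w_6-36u).
\end{align*}
Computing $g_5+g_{12}-g_7$ by \eqref{g}, and then using \eqref{list}, we obtain
\begin{align}
60K^3+\sum_B\rho&=2\chi-P_5+P_6+P_7-P_8-P_{12}+P_{13},\label{rho}\\
2520K^3+\sum_B\theta&=P_8+P_9+2P_{12}+4P_{14}+2(P_{13}-P_7)-7(P_5+P_6).\label{theta}
\end{align}
Both functions vanish on the six columns of Table A omitted from Table B.

\begin{center}
{\bf Table B}
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|cccc|ccc|cccc}
&\frac29&\frac3{13}&\frac3{11}&\frac27&\frac3{10}&\frac4{13}&\frac4{11}&\frac38&\frac5{13}&\frac37&\frac49&\frac5{11}&\frac6{13}\\\hline
\rho&\frac13&\frac6{13}&\frac{21}{11}&\frac{12}7&2&\frac{28}{13}&\frac8{11}&\frac12&\frac8{13}&\frac67&\frac43&\frac{18}{11}&\frac{24}{13}\\
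\theta&2&\frac{44}{13}&\frac2{11}&0&0&\frac{32}{13}&\frac{17}{11}&0&\frac{11}{13}&0&0&\frac8{11}&\frac{72}{13}
\end{array}$$
\end{center}

Between adjacent columns $\theta+2520b^2/r$ is linear, and $b^2/r$ is subadditive. So the value of $\theta$ at a point is at least the sum of its values at the pieces. In particular the right side of \eqref{theta} is positive. We also need the values
$$\rho(2j+1,5j+3)=\frac{4j}{5j+3}\quad(j\geq1),\qquad\rho(l,4l-1)=\frac{9l-6}{4l-1}\quad(l\geq2).$$
\end{setup}

\begin{thm}\label{vol}
$K^3\geq\frac1{2660}$.
\end{thm}

\begin{proof}
For $m_0=14$ the bound in Lemma \ref{volpencil} is $\frac1{2660}$. So assume $P_m\leq1$ for all $m\leq14$. By Theorem \ref{18} and Lemma \ref{volpencil}, we already have $K^3\geq\frac1{5472}$. The positivity of \eqref{theta} leaves three cases.

{\bf Case 1: $P_5=P_6=0$.} In case (a) of Lemma \ref{56}, $420K^3$ is an integer because $g_1$ is, and we are done.

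In case (b) we use \eqref{caseb} and the absence of the pieces $\frac4{11}$ and $\frac6{13}$. The point in $I_2$ is $(2j+1,5j+3)$ for some $j\geq1$. It has $w_2=j$, so $j+1\leq W_2\leq6$. Since $W_5=\chi$, the points in $I_1\cup I_3$ are one of the following:
\begin{itemize}
\item $(4,9)$, with $\chi=2$;
\item $(2,7)$ and $(5,11)$, with $\chi=3$;
\item $(l,4l-1)$ and $(4,9)$, with $\chi=3$ and $l\geq3$. Here $j\geq2$, as $W_6\geq2$.
\end{itemize}
By \eqref{rho}, $60K^3=c-\frac{4j}{5j+3}$, where $c$ is $\frac23$, $\frac{50}{77}$ or $\frac83-\frac{9l-6}{4l-1}$ respectively. If $l\geq5$, then $60K^3\leq\frac{35}{57}-\frac8{13}<0$. Hence
$$c\in\{\tfrac{50}{77},\tfrac23,\tfrac{25}{33}\},\qquad\tfrac{4j}{5j+3}\in\{\tfrac12,\tfrac8{13},\tfrac23,\tfrac{16}{23},\tfrac57\}.$$
The least positive difference is $\frac{50}{77}-\frac8{13}$, so $K^3\geq\frac{17}{30030}>\frac1{2660}$.

{\bf Case 2: $P_5+P_6=1$ and $P_{13}=P_7$.} By \eqref{theta}, $P_8=P_9=P_{12}=P_{14}=1$ and $\sum\theta=1-2520K^3<\frac8{11}$. By Tables A and B, every piece then has $w_6\leq w_3$. Since $W_6=W_3$ by \eqref{list}, the pieces $\frac3{11},\frac27,\frac5{12},\frac37$ do not occur either. All remaining pieces satisfy $z+w_5-w_3=v_4+u$. But $Z+W_5-W_3=2$ and $V_4+U=3$. So this case is impossible.

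{\bf Case 3: $P_5+P_6=1$, $P_{13}=1$ and $P_7=0$.} From $V_6=P_8+P_{12}-2$ we get $P_8=P_{12}=1$ and $V_6=0$. By \eqref{theta}, $P_{14}=1$ and $2520K^3+\sum\theta=2+P_9$. Also $V_3=U=1$ and $V_4=2-P_9$. Thus the only piece in $[\frac15,\frac3{11}]$ is a single $\frac15$, there are $2-P_9$ pieces in $I_2$, and there is one piece in $I_3$.

Suppose $P_5=1$. Then $V_5=-P_{11}$, so $V_5=P_{11}=0$. Hence $V_2=1$ and $\chi=2$. Now $W_5=2$ and $W_4=W_6=1+P_9$. So the pieces in $I_2\cup I_3$ are $\frac38,\frac5{13},\frac37$ if $P_9=0$, and $\frac5{13},\frac49$ if $P_9=1$. By \eqref{rho}, $60K^3=2-\sum\rho$. The pieces $\frac38$ and $\frac5{13}$ cannot form one point, since $\rho(8,21)=\frac87$ would give $K^3=0$. Hence $60K^3=c-\frac{4j}{5j+3}$ with $c\in\{\frac9{14},\frac23\}$ and $j\geq2$. Positivity forces $j=2$, and $K^3\geq\frac1{2184}$.

Suppose $P_6=1$. As $V_2=\chi$, there are $\chi-1$ pieces in $I_1$. Let $e$ be the number of pieces $\frac5{13}$. By Table A, $W_4\leq2$ and $W_2\geq V_3+V_4+U+e$, that is,
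$$\chi\leq2+P_{10}-P_9,\qquad2\chi\geq5-P_9+e.$$
Hence $P_{10}=1$, $\chi=3-P_9$ and $e<\chi-1$. It follows that $V_5+W_5-V_4-W_6=0$. The function $v_5+w_5-v_4-w_6$ equals $1$ at $\frac27$ and $\frac3{10}$, equals $-1$ at $\frac5{13}$ and $\frac6{13}$, and is non-negative on the other columns. The piece $\frac6{13}$ is excluded by $\sum\theta<3$. Since $e<\chi-1$, some piece in $I_1$ must be $\frac4{13}$. Then $\sum\theta\geq\frac{32}{13}$, so $P_9=1$ and $K^3\leq\frac1{4680}$.

The point containing this piece has slope in $(\frac27,\frac13)$, so it has $v_8>0$, as does $(1,5)$. Thus $2\leq V_8=1+P_{16}-P_{17}$. As $P_8=P_9=1$, we have $P_{17}\geq1$, so $P_{16}\geq2$. Lemma \ref{volpencil} now gives $K^3\geq\frac3{11696}>\frac1{4680}$, a contradiction.
\end{proof}

\begin{thm}\label{p12}
$P_{12}\geq1$.
\end{thm}

\begin{proof}
Assume $P_{12}=0$. Then $P_2=P_3=P_4=P_6=P_5P_7=0$, and $\chi\geq1$. From $V_3\geq0$ we get $P_7=0$. If $P_5>0$, then $V_6=P_8-P_{13}-P_5<0$. So $P_5=V_3=0$, and Table A applies. Now $U=-P_{13}$ gives $U=P_{13}=0$. Hence $W_4=0$, that is, $P_{10}=\chi+P_9$.

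By Table A, $V_5+W_5\leq2(V_4+W_3)$, which now reads $P_8+3P_9\leq0$. So $V_4=V_6=U=0$, and Table A gives $W_5=0$. But $W_5\geq\chi>0$.
\end{proof}

\begin{thm}\label{p24}
$P_{24}\geq2$.
\end{thm}

\begin{proof}
Assume $P_{24}\leq1$. Then $P_{12}=1$, and $P_m\leq1$ whenever $P_{24-m}>0$. By Theorem \ref{pencil}(i), $P_m\leq1$ for $m\leq10$. As in Lemma \ref{low}, $\chi\geq1$ and $P_2=P_4P_6=0$.

If $P_4=1$, then $0\leq V_5\leq P_{10}-1$, and $s_{10}^2\doteq s_4^5$ gives $P_2>0$. So $P_4=0$. Then $P_8=0$, as otherwise $s_8^3\doteq s_{12}^2$. If $P_3=1$, then $P_5\leq P_8=0$ and $P_9\geq P_6$, so $V_4<0$. So $P_3=0$, and $P_6P_9=0$ as otherwise $s_6^3\doteq s_9^2$. Since $V_3+V_6=1-P_{13}$, we have $P_{13}\leq1$, and Lemma \ref{ineq} and Table A apply. From $Z+V_3\geq0$ we get $P_{11}\leq P_6+P_9\leq1$.

Suppose $P_{14}\leq1$. Cases 2 and 3 in the proof of Theorem \ref{vol} have $P_8=1$, so we are in case (a) of Lemma \ref{56}. Then $P_{24}\geq P_{18}\geq2$ by Lemma \ref{easy}(ii), a contradiction.

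So $P_{14}\geq2$, whence $P_{10}=P_5=0$. From $V_3,V_4\geq0$ we get $P_7\leq P_6$ and $P_9\leq P_6$, so $P_9=0$. By $W_6\geq0$ and \eqref{key},
$$2\leq\chi+P_{13}\leq P_6+P_7+1-P_{11}.$$
Hence $P_6=1$. Then $P_{13}\geq P_7$, and $\chi\geq2$ because $P_8<P_6$. So $\chi=2$, $P_{11}=0$ and $P_{13}=P_7$. Finally, Table A gives
$$W_2\geq V_3+V_4+U,\qquad W_4+V_4\leq W_5+V_3+U.$$
The first inequality reads $P_7\geq1$ and the second $2P_7\leq1$. This is a contradiction.
\end{proof}

\end{document}
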